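\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,text={165mm,250mm},centering]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=0.9cm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\oc}{\mathscr{O}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Hyperbolicity of log CY families: a short proof]{A short proof of the hyperbolicity of bases of log Calabi-Yau families}
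\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Deng: a quasi-projective manifold carrying a smooth family of Calabi-Yau klt pairs with maximal variation is of log general type and pseudo Kobayashi hyperbolic. The same argument shows that the base of an effectively parametrized family is Kobayashi hyperbolic.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the following theorem of Deng \cite[Theorem A]{Den19}.

\begin{thmx}\label{main}
Let $V$ be a quasi-projective manifold and $f:(X,D)\to V$ a smooth family of klt pairs (Definition \ref{def:family}) with $K_{X_y}+D_y\equiv 0$ for all $y\in V$. Let $\Sigma\subset V$ be the Zariski closure of the set of points $y$ at which the logarithmic Kodaira-Spencer map
\[
\rho_y:T_{V,y}\to H^1\big(X_y,T_{X_y}(-\log D_y)\big)
\]
is not injective. Suppose that $f$ has maximal variation, that is, $\Sigma\neq V$. Then
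\begin{enumerate}
\item $V$ is of log general type;
\item the Kobayashi pseudo distance satisfies $d_V(p,q)>0$ whenever $p\notin\Sigma$ and $q\neq p$. Thus $V$ is pseudo Kobayashi hyperbolic, and $\Sigma$ contains every non-constant entire curve in $V$.
\end{enumerate}
\end{thmx}

Deng's proof, the only one we know of in the literature, follows the method of Viehweg-Zuo \cite{VZ03}, as does the work on families of pairs of log general type \cite{WW23,CMZ26}. It starts from a positivity theorem of Cao-Guenancia-P\u{a}un and from Abramovich's $\Q$-mild reduction, and builds a negatively twisted Higgs bundle on a compactification of $V$. Part (i) then comes from a theorem of Campana-P\u{a}un, and part (ii) from Deng's earlier work on Finsler metrics. We need none of these results, and we never compactify the family. Both parts are read off from a single hermitian form on $T_V$ (Theorem \ref{thm:metric}).

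This form is positive definite wherever $\rho_y$ is injective. For this reason the exceptional set in Theorem \ref{main}, which is unspecified in \cite{Den19}, can be taken to be $\Sigma$. We obtain the following consequence.

\begin{thmx}\label{cor}
In the situation of Theorem \ref{main}, suppose that $\rho_y$ is injective for every $y\in V$. Then
\begin{enumerate}
\item all irreducible subvarieties of $V$ are of log general type;
\item $V$ is Kobayashi hyperbolic.
\end{enumerate}
\end{thmx}

Part (i) and the Brody hyperbolicity of $V$ are \cite[Theorem B]{Den19}. Part (ii) is stated there as an expectation, along with references for the cases known at the time.

Our approach is closest to two earlier works.
\begin{itemize}[leftmargin=0.7cm]
\item Ambro \cite[Proposition 2.1]{Amb05}, extending Kawamata \cite{Kaw85}, proved an infinitesimal Torelli theorem for a resolved cyclic cover of a family of Calabi-Yau klt pairs, at a general point of the base. He uses Steenbrink's Hodge theory on the singular cover, and compares deformations of the cover with those of its resolution.
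\item Brunebarbe-Cadorel \cite{BC20}, extending Zuo \cite{Zuo00}, proved that a quasi-projective manifold with a generically immersive period map is of log general type. They use the curvature of period domains \cite{GS69,Pet90} and the bigness criterion of Boucksom and Popovici.
\end{itemize}
These two statements do not combine directly into Theorem \ref{main}, because the first one shrinks $V$, and every variety has a Zariski open subset which is hyperbolic and of log general type. We keep their strategy, carry it out over the whole of $V$, and replace both results by short direct arguments.

The proof runs as follows. Locally on $V$, we take a root of a relative pluricanonical form and resolve the resulting cover functorially. This gives a smooth projective family. Its Torelli property holds at every point, and is proved by averaging one vector field over the sheets of the cover. The local families need not glue, but their Hodge metrics $\tr(\theta\bar\theta)$ do. A commutator identity bounds the curvature. Part (ii) of Theorem \ref{main} then follows from the Ahlfors-Schwarz lemma, and part (i) from solving one $\dbar$-equation.

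The tools we quote are functorial resolution (Theorem \ref{thm:res}), H\"ormander's $L^2$-estimate (Theorem \ref{thm:L2}), and the Hodge theory of smooth projective families (Theorem \ref{thm:hodge}). Like \cite{Den19}, we also use that the hypothesis $K_{X_y}+D_y\equiv0$ is equivalent to $K_{X_y}+D_y\sim_\Q0$.

\section{Torelli property of cyclic covers}

We work over $\C$, with the following conventions.

\begin{dfn}\label{def:family}
Let $V$ be a connected quasi-projective manifold of dimension $d$.
\begin{enumerate}
\item $V$ is \emph{of log general type} if $K_Y+B$ is big, where $Y$ is a smooth projective compactification whose boundary $B=Y\setminus V$ is a simple normal crossing divisor. For a singular variety one first passes to a desingularization.
\item A \emph{smooth family of klt pairs} $f:(X,D)\to V$ consists of a smooth projective morphism $f$ with connected fibers, of dimension $n$, and a divisor $D=\sum a_iD_i$ with $a_i\in(0,1)\cap\Q$, such that $\sum D_i$ has simple normal crossings and all its strata are smooth over $V$.
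\item The map $\rho_y$ is the connecting homomorphism of the sequence
\begin{equation}\label{eq:KS}
0\to T_{X_y}(-\log D_y)\to T_X(-\log D)|_{X_y}\xrightarrow{df}T_{V,y}\otimes\oc_{X_y}\to0,
\end{equation}
where $\log D$ refers to the support of $D$. For a smooth projective family without boundary we write $\kappa_y$ in place of $\rho_y$.
\end{enumerate}
\end{dfn}

By generic base change, $\Sigma\ne V$ if and only if $T_V\to R^1f_*T_{X/V}(-\log D)$ is generically injective, which is the definition of maximal variation in \cite{Den19}. We assume $d,n\geqslant1$, since otherwise there is nothing to prove. The aim of this section is to replace $f$, locally on $V$, by a family without boundary.

\begin{thm}\label{thm:cover}
Let $f:(X,D)\to V$ be as in Theorem \ref{main}. Then $V$ is covered by finitely many Zariski open sets $S$, each with a smooth projective morphism $g:Z\to S$ of relative dimension $n$ (whose fibers may be disconnected), such that
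\begin{enumerate}
\item over the intersection of two of these open sets, the two families are isomorphic locally in the Euclidean topology of the base;
\item for every $y\in S$ there is a form $\sigma_y\in H^0(Z_y,K_{Z_y})$ such that, for all $v\in T_{V,y}$,
\[
\kappa_y(v)\lrcorner\,\sigma_y=0\ \text{ in }H^1(Z_y,\Omega^{n-1}_{Z_y})\quad\Longrightarrow\quad\rho_y(v)=0 .
\]
\end{enumerate}
\end{thm}

We use Hironaka's theorem in its functorial form.

\begin{thm}[{\cite[Theorem 3.36]{Kol07}}]\label{thm:res}
To every reduced scheme $W$ of finite type over $\C$ one can assign a projective resolution $\mathcal R(W)\to W$, which is an isomorphism over the smooth locus, in such a way that $\mathcal R(W')\simeq\mathcal R(W)\times_WW'$ over $W'$ for every smooth morphism $W'\to W$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
If the log canonical divisor of a projective klt pair is numerically trivial, then it is $\Q$-linearly trivial (\cite[Corollary V.4.9]{Nak04}, \cite[Theorem 0.1]{Amb05}). So each $y\in V$ has an $m\geqslant 1$, with $mD$ integral, such that the line bundle $m(K_{X/V}+D)$ is trivial on $X_y$. For fixed $m$ this condition on $y$ is Zariski closed, by semicontinuity applied to the bundle and its dual. As $V$ is not a countable union of proper subvarieties, one $m$ works for all $y$. By Grauert's theorem, $m(K_{X/V}+D)$ is then the pull-back of a line bundle on $V$. We cover $V$ by finitely many Zariski open sets $S$ which trivialize the latter.

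Fix such an $S$ and a nowhere vanishing section $s$ of $m(K_{X/V}+D)$ over $X_S:=f^{-1}(S)$. Put
\[
U:=X_S\setminus\Supp D,\qquad \tilde U:=\{\alpha\in K_{X/V}|_U\ :\ \alpha^{\otimes m}=s\}.
\]
Then $\tilde U\to U$ is finite \'etale of degree $m$, and $\tilde U$ carries a tautological nowhere vanishing relative $n$-form $\sigma$ with $\sigma^{\otimes m}=s$. Let $Z_{\rm nor}$ be the normalization of $X_S$ in $\tilde U$, and set $Z:=\mathcal R(Z_{\rm nor})$. Let $\pi:Z\to X_S$ be the natural map, so that $\pi^{-1}(U)=\tilde U$. The morphism $g:=f\circ\pi$ is projective.

Two properties of this construction will be used. First, it commutes with smooth base change, because normalization and $\mathcal R$ do. Second, multiplying $s$ by the $m$-th power of a unit $w$ changes the result only by the isomorphism induced by $\alpha\mapsto w\alpha$. Now two choices of $s$ differ by a unit on the base, and this unit becomes an $m$-th power on an \'etale cover of the base. This proves (i).

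\begin{claim}\label{claim}
The morphism $g$ is smooth, and $\sigma$ extends to a holomorphic section of $K_{Z/S}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim}]
Each point of $X_S$ has a Zariski neighborhood $N$ with a map $x=(x_1,\dots,x_n):N\to\A^n$ such that $(x,f):N\to\A^n\times S$ is \'etale and $D|_N=\sum b_j\,(x_j=0)$, where $0\leqslant b_j<1$. On $N$ we have
\begin{equation}\label{eq:local}
s=u\cdot x^*s_0,\qquad s_0:=\prod_jx_j^{-mb_j}\,(dx_1\wedge\dots\wedge dx_n)^{\otimes m},
\end{equation}
with $u$ a unit. Let $N'\to N$ be an \'etale cover on which $u$ is an $m$-th power. Let $Z_0\to\A^n$ be obtained from $(\A^n,s_0)$ in the way $Z$ was obtained from $(X_S,s)$. Since $N'\to\A^n$ is smooth, the two properties above give
\[
Z\times_{X_S}N'\simeq Z_0\times_{\A^n}N'.
\]
The right-hand side is \'etale over $Z_0\times S$, and $Z_0$ is smooth of dimension $n$. Hence $g$ is smooth of relative dimension $n$.

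Let $t_1,\dots,t_d$ be local coordinates on $S$. Since $b_j<1$, the function $\prod|x_j|^{-2b_j}$ is locally integrable. By \eqref{eq:local}, the top degree form $\sigma\wedge dt_1\wedge\dots\wedge dt_d$ on $\tilde U$ is therefore square integrable near every point of $Z$. So it extends holomorphically across $Z\setminus\tilde U$, and so does $\sigma$.
\end{proof}

It remains to prove (ii), with $\sigma_y:=\sigma|_{Z_y}$. Consider the exact sequence
\[
0\to T_{Z_y}\otimes K_{Z_y}\to T_Z|_{Z_y}\otimes K_{Z_y}\xrightarrow{dg}T_{V,y}\otimes K_{Z_y}\to0 .
\]
Its first term is $\Omega^{n-1}_{Z_y}$, and its connecting homomorphism sends $v\otimes\sigma_y$ to $\kappa_y(v)\lrcorner\,\sigma_y$. Suppose that this class vanishes. Then $v\otimes\sigma_y$ lifts to a global section of the middle term. Dividing the lift by $\sigma_y$, we get a holomorphic section $\xi$ of $T_Z$ along $\tilde U\cap Z_y$ such that $dg(\xi)=v$ and $\xi\otimes\sigma_y$ is holomorphic on all of $Z_y$. Its average
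\[
\eta(p):=\frac1m\sum_{\pi(\tilde p)=p}d\pi\big(\xi(\tilde p)\big),\qquad p\in U\cap X_y,
\]
is a holomorphic section of $T_X$ along $U\cap X_y$ with $df(\eta)=v$. By \eqref{eq:KS}, we will have $\rho_y(v)=0$ once we know that $\eta$ extends to a section of $T_X(-\log D)|_{X_y}$.

By Hartogs' theorem it suffices to check this near a point of $X_y$ which lies on exactly one component of $D$. Take a small polydisc around it with coordinates $(x_1,\dots,x_n,t)$ as above, so that $D=a\,(x_1=0)$ with $a>0$. Over this polydisc, each connected component of $Z_{\rm nor}$ is a polydisc with coordinates $(z,x_2,\dots,x_n,t)$, where $z^\ell=x_1$ for some $\ell\geqslant 1$. In particular $Z=Z_{\rm nor}$ there. By \eqref{eq:local}, the coefficient of $\sigma$ with respect to $dz\wedge dx_2\wedge\dots\wedge dx_n$ has absolute value $\ell\,|u|^{1/m}|z|^{\ell-1}|x_1|^{-a}$. So in these coordinates all coefficients of $\xi$ are $O(|z|^{1-\ell}|x_1|^{a})$. As $dx_1/x_1=\ell\,dz/z$, it follows that
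\[
\frac{dx_1}{x_1}(\xi),\ dx_2(\xi),\ \dots,\ dx_n(\xi)\quad\text{are all}\quad O(|x_1|^{a-1}).
\]
The same bounds hold for the average $\eta$, while the $dt_k(\eta)$ are constant. Thus the coefficients of $\eta$ in the frame $x_1\partial_{x_1},\partial_{x_2},\dots,\partial_{x_n},\partial_{t_1},\dots,\partial_{t_d}$ of $T_X(-\log D)$ are single-valued holomorphic functions on $\{x_1\neq0\}$ which are $O(|x_1|^{a-1})$. Since $a-1>-1$, they extend holomorphically across $\{x_1=0\}$.
\end{proof}

\begin{rem}
The two bounds on the coefficients of $D$ play separate roles. The inequality $a_i<1$ makes $\sigma$ holomorphic, and $a_i>0$ makes $\eta$ logarithmic.
\end{rem}

\section{Construction of the negatively curved metric}

We first isolate the two curvature properties that are needed. Let $\DD$ be the unit disc, with coordinate $\tau$.

\begin{dfn}\label{def:neg}
A smooth semipositive hermitian form $h$ on $T_V$ is \emph{negatively curved} if
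\begin{enumerate}[label=(\alph*)]
\item there is a constant $c>0$ such that, for every holomorphic map $\gamma:\DD\to V$, the function $\lambda:=|\gamma'|^2_h$ satisfies $\partial_\tau\partial_{\bar\tau}\log\lambda\geqslant c\lambda$ on $\{\lambda>0\}$;
\item on the open set where $h$ is positive definite, the metric $(\det h)^{-1}$ on $K_V$ has strictly positive curvature.
\end{enumerate}
\end{dfn}

\begin{thm}\label{thm:metric}
For $f:(X,D)\to V$ as in Theorem \ref{main}, there is a negatively curved form $h$ on $T_V$ which is positive definite at every point $y$ where $\rho_y$ is injective.
\end{thm}

Before constructing $h$, we deduce Theorems \ref{main} and \ref{cor}. We need H\"ormander's estimate in the following form.

\begin{thm}[{\cite[Th\'eor\`eme 5.1]{Dem82}}]\label{thm:L2}
Let $M$ be a Stein manifold of dimension $d$ with a K\"ahler form $\omega$, not necessarily complete. Let $F$ be a line bundle on $M$ with a singular hermitian metric whose curvature current is at least $\omega$. Then every $\dbar$-closed square integrable $F$-valued $(d,1)$-form equals $\dbar\alpha$ for some square integrable $F$-valued $(d,0)$-form $\alpha$.
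\end{thm}

Recall that the $L^2$-norm of a $(d,0)$-form does not depend on $\omega$.

\begin{proof}[Proof of Theorem \ref{main}]
Take $h$ as in Theorem \ref{thm:metric}. We begin with Ahlfors' argument. Let $\gamma$ and $\lambda$ be as in Definition \ref{def:neg}(a), with $\lambda(0)>0$, and let $0<r<1$. On $\{|\tau|\leqslant r\}$ the function $(r^2-|\tau|^2)^2\lambda$ has a positive maximum at an interior point. At that point
\[
c\lambda\leqslant\partial_\tau\partial_{\bar\tau}\log\lambda\leqslant-2\,\partial_\tau\partial_{\bar\tau}\log(r^2-|\tau|^2)=\frac{2r^2}{(r^2-|\tau|^2)^2},
\]
so the maximum is at most $2r^2/c$. Letting $r\to1$, we get
\begin{equation}\label{eq:schwarz}
|\gamma'(0)|_h^2\leqslant 2/c\qquad\text{for every holomorphic map }\gamma:\DD\to V.
\end{equation}

We prove (ii) first. Composing with automorphisms of $\DD$, we see from \eqref{eq:schwarz} that $\gamma^*h$ is at most a fixed multiple of the Poincar\'e metric. Hence $d_V$ is at least a fixed positive multiple of the pseudo distance $d_h$ defined by the $h$-length of paths. If $p\notin\Sigma$ and $q\neq p$, then $h$ is positive definite on a small closed coordinate ball around $p$ which misses $q$. Every path from $p$ to $q$ must leave this ball, so $d_h(p,q)>0$. The assertion on entire curves follows, since $d_V$ vanishes along them.

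We turn to (i). Let $(Y,B)$ be as in Definition \ref{def:family}(i), and put $L:=K_Y+B$. Choose a non-empty affine open set $M\subset V\setminus\Sigma$. By Definition \ref{def:neg}(b), the curvature $\omega$ of the metric $h_L:=(\det h)^{-1}$ on $L|_M=K_M$ is a K\"ahler form.

As in \cite{BC20}, the Schwarz lemma controls $h_L$ at the boundary. Let $\xi_1,\dots,\xi_d$ be a holomorphic frame of $T_Y(-\log B)$ near a point of $Y$. On a smaller neighborhood, the flow of each $\xi_j$ is defined for complex time $|\tau|<\varepsilon$, and it preserves $V$ because $\xi_j$ is tangent to $B$. Applying \eqref{eq:schwarz} to the flow lines gives $|\xi_j|^2_h\leqslant2/(c\varepsilon^2)$ at all points of $V$ in this neighborhood. Hence $\det\big(h(\xi_i,\xi_j)\big)$ is bounded there. Since $Y$ is compact, there is a smooth metric $h_0$ on $L$ over $Y$ such that
\begin{equation}\label{eq:lower}
h_L\geqslant h_0\qquad\text{on }M.
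\end{equation}

We now produce sections by the usual construction of jets (compare \cite{BD21}). Take a coordinate ball $\{|t|<1\}\subset M$ centered at a point $y_0$, and a smooth function $\chi\geqslant0$ with compact support in this ball, equal to $1$ near $y_0$. The function $\psi:=(d+1)\chi\log|t|^2\leqslant0$ is plurisubharmonic near $y_0$, smooth elsewhere, and compactly supported. So $k\omega+i\partial\dbar\psi\geqslant\omega$ for some integer $k\geqslant1$, and Theorem \ref{thm:L2} applies to $F=kL|_M$ with the metric $h_L^ke^{-\psi}$.

Let $\phi$ be any holomorphic section of $K_Y+kL$ on the ball. The form $\dbar(\chi\phi)$ is smooth with compact support in $M\setminus\{y_0\}$, so it equals $\dbar\alpha$ for some $\alpha$ which is square integrable for $h_L^ke^{-\psi}$. Near $y_0$ the form $\alpha$ is holomorphic and $|\alpha|^2|t|^{-2d-2}$ is integrable, so $\alpha$ vanishes to order at least two at $y_0$. Thus $\chi\phi-\alpha$ is a holomorphic section of $K_Y+kL$ on $M$ with the same $1$-jet as $\phi$ at $y_0$. By \eqref{eq:lower} and $\psi\leqslant0$, it is square integrable for the smooth metric $h_0^k$, and hence extends holomorphically to $Y$.

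The global sections of $K_Y+kL$ therefore generate $1$-jets at $y_0$. Since $y_0\notin B$, so do those of $K_Y+kL+B=(k+1)L$. The rational map defined by $|(k+1)L|$ is then an immersion at $y_0$, and $L$ is big.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cor}]
Let $W\subset V$ be an irreducible subvariety and $\nu:\tilde W\to W$ a projective resolution. The family pulled back to $\tilde W$ has logarithmic Kodaira-Spencer map $\rho\circ d\nu$, which is generically injective. So (i) follows from Theorem \ref{main}(i). Part (ii) is Theorem \ref{main}(ii) with $\Sigma=\varnothing$.
\end{proof}

To construct $h$, we apply the following classical facts to the families of Theorem \ref{thm:cover}.

\begin{thm}[Hodge, Griffiths; see {\cite[Chapters 6 and 10]{Voi02}}]\label{thm:hodge}
Let $g:Z\to S$ be a smooth projective morphism of relative dimension $n$ over a manifold. Let $(H,\nabla)$ be the flat bundle with fibers $H^n(Z_y,\C)$, and $H=\bigoplus_pH^{p,n-p}$ its $C^\infty$ Hodge decomposition.
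\begin{enumerate}
\item One has $\nabla=\nabla^0+\theta+\bar\theta$. Here $\nabla^0$ is a connection preserving each summand, $\theta$ is a $(1,0)$-form whose values $\theta_v$ are endomorphisms lowering $p$ by one, and $\bar\theta$ is its complex conjugate.
\item For $v\in T_{S,y}$ and $\sigma\in H^0(Z_y,K_{Z_y})$, the class $\theta_v\sigma$ equals $\kappa_y(v)\lrcorner\,\sigma$ up to sign.
\item There is a flat hermitian form $Q$ on $H$ for which the summands are orthogonal and $(-1)^pQ$ is positive definite on $H^{p,n-p}$.
\end{enumerate}
\end{thm}

Part (i) is Griffiths transversality. In (iii), $Q$ is the sum of the Hodge-Riemann forms of the Lefschetz components, taken with suitable signs.

\begin{proof}[Proof of Theorem \ref{thm:metric}]
Let $g:Z\to S$ be one of the families of Theorem \ref{thm:cover}. For $v,w\in T_{S,y}$ put
\[
h(v,w):=\tr\big(\theta_v\circ\overline{\theta_w}\big).
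\]
This formula involves no polarization, and depends only on the local analytic isomorphism class of $g$. By Theorem \ref{thm:cover}(i), it defines a smooth form on all of $T_V$. The remaining assertions can be checked on each of the finitely many sets $S$.

Give $H$ the positive definite metric which equals $(-1)^pQ$ on $H^{p,n-p}$ and makes the summands orthogonal. Splitting the equation $\nabla Q=0$ by Hodge type shows that $\nabla^0$ is unitary and that $\overline{\theta_v}$ is the adjoint $\theta_v^*$. So $h(v,w)=\langle\theta_v,\theta_w\rangle$ for the metric $\langle A,A'\rangle=\tr\big(A(A')^*\big)$ on $\End H$. In particular, $h$ is hermitian and semipositive. If $h(v,v)=0$, then $\theta_v\sigma_y=0$, and Theorems \ref{thm:hodge}(ii) and \ref{thm:cover}(ii) give $\rho_y(v)=0$. Hence $h$ is positive definite wherever $\rho_y$ is injective.

Splitting the equation $\nabla^2=0$ by Hodge type gives
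\[
\theta\wedge\theta=0,\qquad\nabla^0\theta=0,\qquad(\nabla^0)^2=-\theta\wedge\bar\theta-\bar\theta\wedge\theta .
\]
The first identity says that $[\theta_v,\theta_w]=0$. By the third, the curvature of $\nabla^0$ has type $(1,1)$ and takes the value $[\theta_v^*,\theta_v]$ on $(v,\bar v)$. So $\nabla^0$ is the Chern connection of a holomorphic structure on $H$. By the second identity, $\theta:T_S\to\End H$ is holomorphic for this structure.

Let $R$ be the induced curvature of $\End H$. The adjoint of $[\theta_v,\,\cdot\,]$ is $[\theta_v^*,\,\cdot\,]$. Using the Jacobi identity and $[\theta_v,\theta_w]=0$, we find
\begin{equation}\label{eq:curv}
-\langle R_{v\bar v}\theta_w,\theta_w\rangle
=-\big\langle[[\theta_v^*,\theta_v],\theta_w],\theta_w\big\rangle
=\big\langle[\theta_v,[\theta_v^*,\theta_w]],\theta_w\big\rangle
=\big|[\theta_v^*,\theta_w]\big|^2 .
\end{equation}
Let $P\in\End H$ be multiplication by $p$ on $H^{p,n-p}$. Its norm is constant on $S$, so we can fix $c>0$ with $c|P|^2\leqslant1$ for all the sets $S$. Since $\theta_v$ lowers $p$ by one, we have $\theta_v=[\theta_v,P]$, and thus $|v|_h^2=|\theta_v|^2=\langle P,[\theta_v^*,\theta_v]\rangle$. The Cauchy-Schwarz inequality gives
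\begin{equation}\label{eq:nilp}
\big|[\theta_v^*,\theta_v]\big|^2\geqslant c\,|v|_h^4 .
\end{equation}

We can now verify Definition \ref{def:neg}. For (a), note that $\lambda=|A|^2$, where $A:=\theta_{\gamma'}$ is a holomorphic section of $\gamma^*\End H$ over $\gamma^{-1}(S)$. Where $A\neq0$, the standard inequality for a holomorphic section of a hermitian bundle, together with \eqref{eq:curv} and \eqref{eq:nilp}, yields
\[
\partial_\tau\partial_{\bar\tau}\log|A|^2\geqslant-\frac{\langle R_{\gamma'\overline{\gamma'}}A,A\rangle}{|A|^2}\geqslant c\,|A|^2 .
\]
For (b), on the open set where $h$ is positive definite, $\theta$ embeds $(T_S,h)$ isometrically as a holomorphic subbundle of $\End H$. Complete a unit vector $v=w_1$ to an orthonormal basis $w_1,\dots,w_d$. Since curvature decreases in subbundles, the curvature of $K_S=(\det T_S)^{-1}$ on $(v,\bar v)$ is at least
\[
-\sum_j\langle R_{v\bar v}\theta_{w_j},\theta_{w_j}\rangle=\sum_j\big|[\theta_v^*,\theta_{w_j}]\big|^2\geqslant\big|[\theta_v^*,\theta_v]\big|^2\geqslant c .\qedhere
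\]
\end{proof}

\begin{rem}
On each $S$, the form $h$ is the classical Hodge metric. Its curvature properties are due to Griffiths-Schmid \cite{GS69}, Peters \cite{Pet90} and Lu \cite{Lu99}, and \eqref{eq:curv} and \eqref{eq:nilp} are a standard way of obtaining them in the language of Higgs bundles. The computation is local, which is why we needed neither a variation of Hodge structure on all of $V$ nor any information on its degeneration.
\end{rem}

\begin{thebibliography}{CMZ26}

\bibitem[Amb05]{Amb05} F. Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. \textbf{141} (2005), 385--403. Numbering as in arXiv:math/0308143.

\bibitem[BC20]{BC20} Y. Brunebarbe and B. Cadorel, \emph{Hyperbolicity of varieties supporting a variation of Hodge structure}, Int. Math. Res. Not. IMRN (2020), no. 6, 1601--1609.

\bibitem[BD21]{BD21} S. Boucksom and S. Diverio, \emph{A note on Lang's conjecture for quotients of bounded domains}, \'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021), Art. 5.

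\bibitem[CMZ26]{CMZ26} S. Casalaina-Martin and S. Zhjeqi, \emph{Moduli spaces of snc klt KSBA stable pairs are naturally of log general type}, arXiv:2607.15203.

\bibitem[Dem82]{Dem82} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

\bibitem[Den19]{Den19} Y. Deng, \emph{Hyperbolicity of bases of log Calabi-Yau families}, arXiv:1901.04423.

\bibitem[GS69]{GS69} P. Griffiths and W. Schmid, \emph{Locally homogeneous complex manifolds}, Acta Math. \textbf{123} (1969), 253--302.

\bibitem[Kaw85]{Kaw85} Y. Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. \textbf{363} (1985), 1--46.

\bibitem[Kol07]{Kol07} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, Princeton University Press, 2007.

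\bibitem[Lu99]{Lu99} Z. Lu, \emph{On the geometry of classifying spaces and horizontal slices}, Amer. J. Math. \textbf{121} (1999), 177--198.

\bibitem[Nak04]{Nak04} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, Mathematical Society of Japan, 2004.

\bibitem[Pet90]{Pet90} C. Peters, \emph{Rigidity for variations of Hodge structure and Arakelov-type finiteness theorems}, Compositio Math. \textbf{75} (1990), 113--126.

\bibitem[Voi02]{Voi02} C. Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge Stud. Adv. Math. 76, Cambridge University Press, 2002.

\bibitem[VZ03]{VZ03} E. Viehweg and K. Zuo, \emph{On the Brody hyperbolicity of moduli spaces for canonically polarized manifolds}, Duke Math. J. \textbf{118} (2003), 103--150.

\bibitem[WW23]{WW23} C. Wei and L. Wu, \emph{Hyperbolicity for log smooth families with maximal variation}, Int. Math. Res. Not. IMRN (2023), no. 1, 708--743.

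\bibitem[Zuo00]{Zuo00} K. Zuo, \emph{On the negativity of kernels of Kodaira-Spencer maps on Hodge bundles and applications}, Asian J. Math. \textbf{4} (2000), 279--301.

\end{thebibliography}

\end{document}
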